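\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbb H}
\newcommand{\s}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\nb}{\overline\nabla}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Translators in $\h^3$ and doubling measures]{Translators to Mean Curvature Flow in the hyperbolic $3$-space and doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete translators in $\h^3$ whose mean curvature is bounded away from zero and which do not accumulate at the repelling fixed point of the translation. They are in bijection with the doubling measures on the circle. Horizontal horospheres and the grim reapers of de Lima, Ramos and dos Santos belong to this infinite-dimensional family. As consequences, we classify all properly immersed mean convex translators between two horizontal horospheres, solve the asymptotic Dirichlet problem for continuous data, and show that complete translators with $|H|\ge1$ are horospheres. We also prove that translating catenoids are the only connected properly embedded translators with two horospherical ends, assuming nothing about symmetry or genus.
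\end{abstract}

\maketitle

\section{Introduction}

A translator is a surface that moves under mean curvature flow by translations along a geodesic. In $\R^3$, the complete translators which are graphs in the direction of motion have been classified through the work of Wang \cite{wang}, Spruck and Xiao \cite{sx}, and Hoffman, Ilmanen, Mart\'in and White \cite{himw}. Up to isometries, they are the bowl soliton and two one-parameter families.

The corresponding theory in $\h^3$ was begun by de Lima, Ramos and dos Santos \cite{lrs}. They constructed two one-parameter families, the translating catenoids and the grim reapers, and studied their uniqueness among surfaces with the same continuous symmetry. They also characterized horospheres as the only translators of nonzero constant mean curvature, and as the only complete horoconvex ones. De Lima and Ramos \cite{lr} extended both families to all dimensions and proved that horospheres are dynamically stable. Solitons for other vector fields of hyperbolic space appear in \cite{bl,mari}. To our knowledge, all previously known complete translators in $\h^3$ have a continuous symmetry.

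In this paper, we prove existence and uniqueness results that require no symmetry. The main one is Theorem \ref{main}: the complete translators with $\inf|H|>0$ which do not accumulate at the repelling fixed point of the translation are parameterized by the doubling measures on a circle. In contrast with the Euclidean case, this family is infinite-dimensional. The grim reapers correspond to densities that are constant on each of two complementary half-circles.

Between two horizontal horospheres the hypothesis $H\ge0$ suffices, and the properly immersed translators satisfying it correspond to the measurable densities bounded between positive constants (Theorem \ref{slab}). For continuous data at infinity, and for the grim reapers, uniqueness holds with no condition on $H$ (Theorem \ref{dirichlet}). We also replace horoconvexity by $|H|\ge1$ in the rigidity theorem for complete translators (Theorem \ref{Hone}). For the translating catenoids, we show that rotational symmetry follows from the behaviour of the two ends (Theorem \ref{catenoid}). We do not obtain a classification of all complete mean convex translators. The case $\inf H=0$ outside a slab remains open, and we do not decide whether the hypothesis on the repelling point can be dropped.

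The idea behind Theorem \ref{main} is that the intersections of a translator with large vertical cylinders approximately solve a flow of curves which has a conservation law. Our treatment of this flow is close in spirit to the area-to-height estimates of Sobnack and Topping \cite{st} and Sobnack \cite{sob} for curve shortening flow, and to the use of potentials by Topping and Yin \cite{ty} for Ricci flows starting from measures. The gradient estimates use Korevaar's cutoff \cite{kor}. Theorem \ref{catenoid} is proved by Alexandrov reflection, following Schoen \cite{schoen}; see Chen \cite{chen} for the analogous result on Euclidean expanders.

Section \ref{prelim} contains notation and basic facts on radial graphs. In Section \ref{meanconvex} we state the classification, prove its existence part, and give applications. Section \ref{twoends} deals with the catenoids, and Section \ref{class} completes the proof of the classification.

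\section{Preliminaries}\label{prelim}

We use the model $\h^3=\{p=(x,z)\mid x\in\R^2,\ z>0\}$ with metric $\langle\,,\rangle=|dp|^2/z^2$ and connection $\nb$. Euclidean derivatives and products are written $D$ and $\cdot$. We let $(r,\theta)$ be the polar coordinates of $x=(x_1,x_2)$ and set $y=z/r$. The translations along the $z$-axis are the dilations $p\mapsto e^tp$. They are generated by $\xi(p)=p$, and their repelling fixed point is the origin $\mathbf 0\in\partial_\infty\h^3$.

Let $\Sigma$ be a surface with Euclidean unit normal $\nu$ and hyperbolic unit normal $\eta=z\nu$, and let $\bar A$ and $A$ be the respective shape operators. Its mean curvature is $H=\frac12\tr A=\frac z2\tr\bar A+\nu_3$. As in \cite{lrs}, $\Sigma$ is a \emph{translator} if
\begin{equation}\label{trans}
H=\langle\xi,\eta\rangle=\frac{p\cdot\nu}{z},\qquad\text{that is,}\qquad \tr\bar A=\frac{2\,(x,0)\cdot\nu}{z^2}.
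\end{equation}
For a vertical graph $z=u(x)$ this reads
\begin{equation}\label{graph}
\cM u:=\Big(\delta_{ij}-\frac{u_iu_j}{1+|Du|^2}\Big)u_{ij}+\frac{2\,x\cdot Du}{u^2}=0.
\end{equation}
The \emph{tangency principle} \cite[Section 3.3]{lrs} says that two translators which touch at an interior point, one locally on one side of the other, coincide near that point.

On a translator, put $\cL=\Delta+2\langle\xi,\nabla\,\cdot\,\rangle$. For a function $\beta$ on $\h^3$ and a Killing field $Y$,
\begin{equation}\label{Lform}
\cL\beta=\tr_\Sigma\nb^2\beta+2\xi(\beta),\qquad
\cL\langle Y,\eta\rangle=(2-|A|^2)\langle Y,\eta\rangle+2\langle[\xi,Y],\eta\rangle .
\end{equation}
The second formula combines the standard identity $\Delta\langle Y,\eta\rangle=-2Y^\top(H)+(2-|A|^2)\langle Y,\eta\rangle$ with $\xi^\top\langle Y,\eta\rangle-Y^\top\langle\xi,\eta\rangle=\langle[\xi,Y],\eta\rangle$. In particular,
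\begin{equation}\label{LH}
\cL H=(2-|A|^2)H.
\end{equation}

\subsection{Radial graphs}
A radial graph is the zero set of a smooth function $T$ with $T(\lambda p)=T(p)+\log\lambda$, defined on a dilation invariant domain. It is \emph{entire} if the domain is $\h^3$. With $\eta=\nb T/|\nb T|$, the graph is a translator if and only if
\begin{equation}\label{time}
\tr_{\eta^\perp}\nb^2T=-2,
\end{equation}
and then $H=1/|\nb T|$. We call such a $T$ a \emph{time function}. An example is $\log z$. Equation \eqref{time} is a quasilinear elliptic equation for $T-\log z$ as a function of $x/z\in\R^2$, and it involves only the derivatives of this function. Hence the difference of two time functions obeys the strong maximum principle. Off the axis we always write
\[
T=\log r+f(\theta,y),
\]
and we give the cylinder $\s^1\times(0,\infty)$ the hyperbolic metric $(d\theta^2+dy^2)/y^2$.

\begin{lemma}\label{entire}
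A complete connected immersed translator with $H\ge1/L>0$ is an entire radial graph, and both $T$ and $f$ are $L$-Lipschitz.
\end{lemma}

\begin{proof}
The component orthogonal to $\xi$ of a unit tangent vector has length at least $H/|\xi|$. Thus the projection of $\Sigma$ to the space of orbits of $\xi$ is a local diffeomorphism, and lifts of compact smooth paths have finite length. By completeness it is a covering of a plane, hence a diffeomorphism. Finally, $|\nb T|\le L$ and $f=T|_{\{r=1\}}$.
\end{proof}

Let $c=|p|/z=\cosh\rho$, where $\rho$ is the distance to the axis. The eigenvalues of $\nb^2c$ are $\cosh\rho$, $\cosh\rho$ and $\sinh\rho\tanh\rho$, so its trace on any plane is at least $1$.

\begin{lemma}\label{disc}
Let $c_1>1$, and let $\Theta$ be smooth on $\{c\le c_1\}$ with $\xi(\Theta)=1$. There is a time function $T$ on $\{c\le c_1\}$ equal to $\Theta$ on the boundary. For any time function on this set, $e^{3c}|\nb T|$ attains its maximum on the boundary.
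\end{lemma}

\begin{proof}
By \eqref{Lform} and \eqref{LH}, $\cL e^{3c}\ge3e^{3c}$ and $\cL H\le2H$. So $e^{3c}/H$ has no interior maximum, which is the last assertion.

Let $T$ be a solution with boundary values $\Theta_s=(1-s)\log z+s\Theta$, where $0\le s\le1$. For large $K$, \eqref{time} shows that $\pm(T-\Theta_s)+Kc$ has no interior maximum. Hence $|T-\Theta_s|\le K(c_1-c)$. This bounds $\nb T$ on the boundary, and therefore everywhere. The global H\"older gradient estimate and the Schauder estimates \cite[Theorems 13.7 and 6.6]{gt} give uniform $C^{2,\alpha}$ bounds. The linearized equation has no zeroth order term, and $\log z$ solves the problem for $s=0$. The continuity method now gives a solution for $s=1$.
\end{proof}

\section{Mean convex translators in $\h^3$}\label{meanconvex}

We regard measures on $\s^1$ as $2\pi$-periodic measures on $\R$. A nonzero finite positive measure $\mu$ on $\s^1$ is \emph{doubling} if there is a constant $D_\mu$ such that $\mu(I)\le D_\mu\,\mu(I')$ for all adjacent intervals $I,I'$ of equal length. Such a measure has full support and no atoms, but it may be singular \cite{ba}.

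An entire radial graph $\{T=0\}$ has \emph{trace} $\mu$ if, for each interval $I$,
\begin{equation}\label{trace}
\mu(I)=\lim_{r\to\infty}\int_I\int_{\{z\,:\,T(r,\theta,z)>0\}}\frac{dz}{z^2}\,d\theta
=\lim_{t\to-\infty}e^t\int_I\int_{\{y\,:\,f(\theta,y)>t\}}\frac{dy}{y^2}\,d\theta .
\end{equation}
If the surface is also a vertical graph $z=u(r,\theta)$, this says that $d\theta/u(r,\theta)\to\mu$.

\begin{example}\label{ex}
The horosphere $\{z=a\}$ has trace $d\theta/a$. A grim reaper \cite[Theorem 3.20]{lrs} is a graph $z=\phi(x_2)$, where $\phi$ increases from $a>0$ to $b<\infty$ and is concave for $x_2>0$. Thus $\phi-x_2\phi'>0$, that is, $H>0$. Its trace is $d\theta/a$ on one half-circle and $d\theta/b$ on the other.
\end{example}

\begin{theorem}\label{main}
For each doubling measure $\mu$ on $\s^1$ there is a properly embedded translator $\Sigma_\mu=\{T_\mu=0\}$ with the following properties:
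\begin{itemize}
\item[\rm i)] $\Sigma_\mu$ is an entire radial graph with trace $\mu$, $\inf H>0$ and $\partial_\infty\Sigma_\mu=\{\infty\}$.
\item[\rm ii)] $T_{\lambda\mu}=T_\mu+\log\lambda$ for $\lambda>0$, and $T_\mu\le T_{\mu'}$ if $\mu\le\mu'$.
\item[\rm iii)] $\Sigma_\mu\subset\{a\le z\le b\}$ if and only if $d\theta/b\le\mu\le d\theta/a$.
\end{itemize}
Conversely, let $\Sigma$ be a complete connected immersed translator with $\inf|H|>0$ and $\mathbf 0\notin\partial_\infty\Sigma$. Then $\Sigma=\Sigma_\mu$ for exactly one doubling measure $\mu$.
\end{theorem}

We construct $\Sigma_\mu$ in the next three subsections. The converse is proved in Section \ref{class}.

\subsection{A flow of curves at infinity}
Consider positive functions $\zeta(\theta,t)$, periodic in $\theta$, which solve
\begin{equation}\label{flow}
\cP\zeta:=\zeta_t-\zeta-\frac{\zeta^2}{2}\,\frac{\zeta_{\theta\theta}}{1+\zeta_\theta^2}=0.
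\end{equation}
The function $u=e^{-t}\zeta$ of $\theta$ and $\sigma=e^{2t}$ satisfies
\begin{equation}\label{uflow}
u_\sigma=\frac{u^2u_{\theta\theta}}{4(1+\sigma u_\theta^2)}.
\end{equation}
Both $u$ and $u_\theta$ obey the maximum principle. By standard parabolic theory \cite{lsu}, smooth positive data at any $\sigma_0\ge0$ therefore have a smooth solution for all $\sigma\ge\sigma_0$.

Put $\tau=e^t$ and $\alpha=\arctan\zeta_\theta$. Then \eqref{flow} is the conservation law $(\tau/\zeta)_\tau=-\alpha_\theta/2$. So there is a potential $\Pi$ with $\Pi_\theta=\tau/\zeta$ and $\Pi_\tau=-\alpha/2$. Suppose that $\zeta$ is \emph{ancient}, that is, defined for all $t\le t_*$. Since $|\Pi_\tau|\le\pi/4$, the potential converges uniformly as $\tau\to0$ to a nondecreasing function $\Pi_0$. We call $\mu=d\Pi_0$ the \emph{trace} of $\zeta$. For each interval $I$,
\begin{equation}\label{mass}
\Big|\int_I\frac{d\theta}{\zeta(\theta,t)}-e^{-t}\mu(I)\Big|\le\frac\pi2 .
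\end{equation}

We say that a positive function $Z(\theta,t)$ is \emph{$B$-bounded} if
\[
|Z_\theta|+|Z_{\theta t}|+Z|Z_{\theta\theta}|+(|Z_t|+|Z_{tt}|)/Z\le B .
\]
An ancient solution is \emph{regular} if, for some $B\ge1$, it is $B$-bounded and $\zeta_t\ge\zeta/B$.

\begin{lemma}\label{interior}
Suppose that $\zeta$ solves \eqref{flow} on $[\theta_0-y_0,\theta_0+y_0]\times[t_0-h,t_0]$, with $M^{-1}\le\zeta/y_0\le M$ there. Then $|\partial_\theta^k\partial_t^l\zeta(\theta_0,t_0)|\le C(M,h,k,l)\,y_0^{1-k}$.
\end{lemma}

\begin{proof}
Rescaling $\theta$ and $\zeta$ by the same factor, assume $y_0=1$. By interior parabolic regularity \cite{lsu}, it suffices to bound $W=(1+\zeta_\theta^2)^{1/2}$ at points $(\theta_1,t_1)$ with $|\theta_1-\theta_0|\le\frac12$ and $t_1\ge t_0-\frac h2$. With $a=\zeta^2/(2W^2)$, differentiating \eqref{flow} gives
\[
W_t-aW_{\theta\theta}\le 2a\zeta_\theta W_\theta/\zeta-2aW_\theta^2/W+W .
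\]
For $t\le t_1$ let $\psi=\zeta-C_1\big((\theta-\theta_1)^2+t_1-t\big)$, with $C_1=C_1(M,h)$ so large that $\psi<0$ on the parabolic boundary. At the positive maximum of $(e^{K\psi}-1)W$ we obtain
\[
K^2a\psi_\theta^2\le K\big(\psi_t-a\psi_{\theta\theta}-2a\zeta_\theta\psi_\theta/\zeta\big)+1\le CK+1 .
\]
If $W$ exceeds a constant depending on $M$ and $h$, then $a\psi_\theta^2\ge1/(4M^2)$, which is impossible for large $K$. So $W$ is bounded at the maximum point, and hence at $(\theta_1,t_1)$.
\end{proof}

\begin{proposition}\label{curves}
An ancient solution of \eqref{flow} is determined by its trace, and the trace of a regular solution is doubling. Each doubling measure $\mu$ is the trace of a regular solution $\zeta_\mu$, defined for all $t\in\R$. If $\mu\le\mu'$, then $\zeta_\mu\ge\zeta_{\mu'}$.
\end{proposition}

\begin{proof}
Potentials satisfy $\Pi_\tau=\frac12\arctan(\tau\Pi_{\theta\theta}/\Pi_\theta^2)$. If two solutions have the same trace, we can normalize their potentials so that the difference, which is periodic, tends uniformly to $0$ as $\tau\to0$. By the maximum principle it vanishes.

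Let $\zeta$ be regular, and let $I,I'$ be adjacent intervals of small length $l$. Choose $t$ with $\min_{I\cup I'}\zeta(\cdot,t)=l$. By \eqref{mass}, $\mu(I)\le(1+\frac\pi2)e^t$. On $I'$ we have $\zeta(\cdot,t)\le(1+2B)l$, so $\zeta(\cdot,t-S)\le l/\pi$ for some $S=S(B)$. By \eqref{mass} again, $\mu(I')\ge\frac\pi2e^{t-S}$. This proves the doubling property for short intervals. For long ones it follows from periodicity and full support.

For existence, suppose first that $\mu$ has a smooth positive density, and solve \eqref{uflow} from $\sigma=0$ with $d\theta/u=\mu$. For very negative $t$ we have $\zeta_t=e^t(u+2\sigma u_\sigma)>0$. This persists, since $\zeta_t$ solves the linearized equation. Thus
\begin{equation}\label{onesided}
\zeta_t>0,\qquad\text{that is,}\qquad \alpha_\theta>-2/\zeta .
\end{equation}
Define $\ell=\ell(\theta,t)$ by $\mu([\theta-\ell,\theta+\ell])=e^t$.

\begin{claim}\label{height}
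There is $C=C(D_\mu)$ such that $C^{-1}\ell\le\zeta\le C\ell$.
\end{claim}

\begin{proof}[Proof of Claim \ref{height}]
Fix $(\theta_0,t_0)$ and put $y_0=\zeta(\theta_0,t_0)$. Let $J$ be the component of $\{\zeta(\cdot,t_0)>y_0/2\}$ containing $\theta_0$. If $|J|\le y_0/4$, then $\zeta_\theta\ge2$ at a point of $J$ to the left of $\theta_0$, and $\zeta_\theta\le-2$ at a point to the right. But by \eqref{onesided}, $\alpha$ drops by at most $1<2\arctan2$ on $J$. Hence $J$ contains an interval $J'\ni\theta_0$ of length $y_0/4$, and \eqref{mass} gives $\mu(J')\le3e^{t_0}$. By doubling, $y_0\le C\ell(\theta_0,t_0)$.

For the other inequality, it suffices to find an interval $J\ni\theta_0$ with
\begin{equation}\label{goal}
|J|\le8y_0,\qquad\int_J\frac{d\theta}{\zeta(\theta,t_0-32)}\ge4 .
\end{equation}
Indeed, \eqref{mass} then gives $\mu(J)\ge2e^{t_0-32}$, so $\ell(\theta_0,t_0)\le Cy_0$ by doubling. For $t\le t_0$ let $I(t)$ be the component of $\{\zeta(\cdot,t)<2y_0\}$ containing $\theta_0$. These intervals shrink as $t$ increases. If $|I(t_0-32)|\ge8y_0$, a subinterval satisfies \eqref{goal}. Otherwise write $I(t)=(a,b)$ for $t_0-32\le t\le t_0$, and consider the nonnegative nonincreasing function
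\[
m(t)=\int_{I(t)}\Big(\frac1\zeta-\frac1{2y_0}\Big)d\theta .
\]
Taking difference quotients from the left, we get for almost every $t$
\[
-m'(t)\ge\int_a^b\frac{\zeta_t}{\zeta^2}\,d\theta\ge\frac{b-a}{2y_0}+\frac{\alpha(b)-\alpha(a)}2,
\qquad \alpha(a)\le0\le\alpha(b).
\]
If $b-a\le y_0/4$, then $\zeta_\theta\ge4$ somewhere after the last point of $I(t)$ where $\zeta=y_0$. By \eqref{onesided}, $\alpha(b)\ge\arctan4-\frac12\ge\frac12$. So $-m'\ge\frac18$ in every case. Hence $m(t_0-32)\ge4$, and $J=I(t_0-32)$ satisfies \eqref{goal}.
\end{proof}

By doubling, $\ell$ changes by a bounded factor when $t$ changes by $O(1)$ and $\theta$ by $O(\ell)$. So Claim \ref{height} and Lemma \ref{interior} show that $\zeta$ is $B$-bounded, with $B=B(D_\mu)$. Doubling also gives $S=S(D_\mu)$ with $\zeta(\theta_0,t_0-S)\le\frac12\zeta(\theta_0,t_0-1)$. Thus $\zeta_t(\theta_0,t)\ge y_0/C$ for some $t\in[t_0-S,t_0-1]$. After rescaling by $y_0$, the positive function $\zeta_t$ solves a uniformly parabolic linear equation with bounded coefficients. The Harnack inequality gives $\zeta_t\ge\zeta/C$ at $(\theta_0,t_0)$.

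For general $\mu$, mollification preserves the constant $D_\mu$. The corresponding solutions subconverge smoothly to a regular solution, whose trace is $\mu$ by \eqref{mass}. Mollification and \eqref{uflow} both preserve order, which gives the last assertion.
\end{proof}

The next lemma relates \eqref{flow} to translators.

\begin{lemma}\label{touch}
Let $T=\log r+f$ be a time function, let $Z\le1$ be $B$-bounded, and let $\chi(t)$ satisfy $B^{-1}\le\chi'\le B$ and $|\chi''|\le B$. Suppose that $\pm\big(f(\theta,Z(\theta,t))-\chi(t)\big)$ has a local maximum at a point where $f_y\ge0$. Then, at that point,
\[
Z_t\ge\frac{\chi' Z}{|\nb T|}\qquad\text{and}\qquad
\pm\Big[\Big(1-\frac1{\chi'}\Big)Z_t-\cP Z\Big]\le C(B)Z^3 .
\]
\end{lemma}

\begin{proof}
Let $u(r,\theta)=rZ(\theta,t)$, where $\chi(t)=-\log r$. On the graph of $u$ we have $T=f(\theta,Z)-\chi(t)$. After a dilation, the point in question has $r=1$. There,
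\begin{gather*}
u=Z,\quad u_\theta=Z_\theta,\quad u_r=Z-Z_t/\chi'=O(Z),\\
D^2u(e_r,e_r)=O(Z),\quad D^2u(e_r,e_\theta)=O(1),\quad D^2u(e_\theta,e_\theta)=Z_{\theta\theta}+O(Z).
\end{gather*}
Substituting in \eqref{graph} and using $Z_{\theta\theta}=O(1/Z)$, we get
\[
\tfrac12u^2\cM u=(1-1/\chi')Z_t-\cP Z+O(Z^3).
\]
The graph of $u$ is tangent to a level set of $T$, so $T_z\ne0$, and hence $T_z>0$. It lies locally below that level set for the sign $+$, and above it for the sign $-$. Therefore $\pm\cM u\le0$. Finally, \eqref{trans} gives $Z_t/\chi'=u-u_r=Hu\sqrt{1+|Du|^2}\ge HZ$, where $H=1/|\nb T|$.
\end{proof}

\subsection{A lower bound for the mean curvature}
Since $|\xi|$ is unbounded, we need a gradient estimate that does not deteriorate far from the axis.

\begin{lemma}\label{lower}
Given $M\ge1$, there are $R,\Lambda,c_0>0$ with the following property. Let $r_0\ge R$, $s=\log(x_1/r_0)$ and $Q=\{|s|\le\Lambda,\ |x_2|\le\Lambda,\ z\le e^2\}$. Let $\Sigma$ be a properly immersed translator with $H>0$ which passes through $p_0=(r_0,0,1)$ and has no boundary in $Q$. If
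\begin{equation}\label{coarse}
-\log z\le M\big(1+|s|+\log(1+|x_2|)\big)\quad\text{on }\Sigma\cap Q,
\end{equation}
then $H(p_0)\ge c_0$.
\end{lemma}

\begin{proof}
On $\Sigma\cap Q$ put
\[
\psi=1+|\nu_2|-\log z-s^2-\eps x_2^2 .
\]
Where $\psi>0$, we have $z<e^2$ and $s^2+\eps x_2^2\le2+M(1+|s|+\log(1+|x_2|))$. So we can choose $\eps$ and then $\Lambda$, depending only on $M$, so that on $\{\psi>0\}$
\[
2\eps z|x_2|\le\tfrac14,\qquad |s|,|x_2|\le\Lambda-1,\qquad z\ge1/C .
\]
Here and below, $C$ depends only on $M$. Let $\phi=e^{K\psi}-1$, with $K=K(M)$ to be chosen. Then $\phi/H$ attains a positive maximum at an interior point $q$. Replace $|\nu_2|$ in $\psi$ by $\pm\nu_2$, with the sign chosen so that $\pm\nu_2(q)\ge0$. Now $\psi$ is smooth and $q$ is still a maximum. By \eqref{LH}, at $q$,
\begin{equation}\label{crit}
\nabla H=\frac H\phi\nabla\phi,\qquad K\cL\psi+K^2|\nabla\psi|^2\le2,\qquad \frac H\phi\le\frac{H(p_0)}{e^K-1}.
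\end{equation}

If the lemma fails, there is a sequence of examples with $r_0\to\infty$ and $H(p_0)\to0$. At the points $q$ we then have $H\to0$ and $|\nabla H|=o(1+|\bar A|)$. Also $|p^\top|\to\infty$ and $p^\top/|p^\top|\to e_1$. The Euclidean gradient of $zH=p\cdot\nu$ is $-\bar Ap^\top$, so $|\bar Ap^\top|=o(1+|\bar A|)$. Since $\tr\bar A=2(H-\nu_3)/z$ is bounded, $\bar A$ is bounded.

Pass to a subsequential limit of all these quantities at $q$. In the limit $\nu_1=0$, $\bar Ae_1=0$, and $\bar Ae=-(2\nu_3/z)e$ for $e=(0,\nu_3,-\nu_2)$. The derivative of $\pm\nu_2-\log z$ along the hyperbolic unit vector $ze$ is therefore $\pm(2\nu_3^2+|\nu_2|)$, which has modulus at least $1$. Hence $|\nabla\psi|\ge\frac34$ in the limit. Moreover $|A|\le C$ in the limit, so \eqref{Lform}, applied with $\nu_2=z\langle\partial_{x_2},\eta\rangle$, gives $\cL\psi\ge-C$. Thus $\frac9{16}K^2-CK\le2$ by \eqref{crit}, which is false for large $K$.
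\end{proof}

\subsection{Construction of the translators}

\begin{proof}[Proof of the existence part of Theorem \ref{main}]
Let $\zeta=\zeta_\mu$, regular with constant $B$. Define $F=F_\mu$ on the cylinder by $F(\theta,\zeta(\theta,t))=t$. Then $F$ is Lipschitz and $B^{-1}\le yF_y\le B$. By Lemma \ref{disc}, there are time functions $T_k=\log r+f_k$ on $\{r\le kz\}$ with $f_k=F$ on $\{y=1/k\}$.

For $t_1<t_*$ put $\omega(t)=(1+e^{(t_1-t)/B})^{-1}$ and
\[
\chi_+(t)=t+2B\int_{-\infty}^t\omega,\qquad
\chi_-(t)=t-\Big(1-\frac1{2B}\Big)\int_{-\infty}^t\omega .
\]

\begin{claim}\label{trap}
We can choose $t_*$ and $t_1$ so that, for all large $k$, we have $\chi_-(F)\le f_k\le\chi_+(F)$ on $\Omega_k=\{y\ge1/k,\ F\le t_*\}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{trap}]
At an interior maximum of $\pm(f_k-\chi_\pm(F))$ we have $\partial_yf_k>0$. Lemma \ref{touch} with $Z=\zeta$ then gives $\omega\le C(B)\zeta^2$. On the other hand, for $t\le t_*$,
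\[
\omega(t)\ge\tfrac12e^{(t-t_*)/B}\ge\frac{\zeta(\theta,t)}{2\zeta(\theta,t_*)}.
\]
Fix $t_*$ so negative that these inequalities are incompatible. Then there is no interior maximum, whatever the value of $t_1$.

As $t_1\to-\infty$, the averages of $\chi_+'$ and $\chi_-'$ on $[t_1,t_*]$ tend to $1+2B$ and $1/(2B)$, while $B^{-1}\le\partial_t\log\zeta\le B$. So we can fix $t_1$ such that, for both signs,
\begin{equation}\label{glue}
\min_{F=t_*}\pm\big(\chi_\pm(F)-\log y\big)>\max_{F=t_1}\pm\big(\chi_\pm(F)-\log y\big).
\end{equation}
For large $k$, the maximum principle for $T_k-\log z=f_k-\log y$ gives
\[
\max_{F=t_*}\pm(f_k-\log y)\le\max_{F=t_1}\pm(f_k-\log y).
\]
Together with \eqref{glue}, this shows that the maximum of $\pm(f_k-\chi_\pm(F))$ on $\Omega_k$ is not attained on $\{F=t_*\}$. So it is attained on $\{y=1/k\}$, where it is negative.
\end{proof}

Thus $|f_k-F|\le C$ on $\Omega_k$, and by the maximum principle $T_k-\log z$ is locally bounded uniformly in $k$.

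Next we bound $\nb T_k$ at a point with $y=1/r_0$, for large $r_0$. After a rotation and a dilation, this point is $p_0=(r_0,0,1)$. On the level set of $T_k$ through $p_0$, within $\{F\le t_*\}$, we have $F(\theta,z/r)+\log r=F(0,1/r_0)+\log r_0+O(1)$. Hence, where $z\le1$,
\begin{align*}
-B^{-1}\log z&\le F(\theta,1/r)-F(\theta,z/r)\\
&\le C\big(1+|\log(r/r_0)|+\log(1+r|\theta|)\big),
\end{align*}
because $(\theta,1/r)$ and $(0,1/r_0)$ are at distance at most $|\log(r/r_0)|+2\log(1+r|\theta|)$. This gives \eqref{coarse} with $M$ depending only on $\mu$, once $r_0$ is large in terms of $\Lambda$. It also shows that the boundary of the level set misses $Q$ when $k$ is large in terms of $r_0$. Lemma \ref{lower} then gives $|\nb T_k|\le1/c_0$ on $\{y=1/r_0\}$.

By Lemma \ref{disc}, $\nb T_k$ is locally bounded uniformly in $k$. By interior elliptic estimates, a subsequence converges to an entire time function $T_\mu=\log r+f_\mu$. Its gradient is at most $1/c_0$ for small $y$, so $\inf H>0$. By Claim \ref{trap},
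\begin{equation}\label{asym}
f_\mu-F_\mu\to0\quad\text{uniformly as }y\to0 .
\end{equation}
In particular $f_\mu\to-\infty$, so $\partial_\infty\Sigma_\mu=\{\infty\}$. From \eqref{asym} and \eqref{mass} we get \eqref{trace}, which proves (i).

By Proposition \ref{curves}, $F_{\lambda\mu}=F_\mu+\log\lambda$, and $F_\mu\le F_{\mu'}$ if $\mu\le\mu'$. So (ii) follows from \eqref{asym} and the maximum principle. In the same way $T_{d\theta/a}=\log(z/a)$, and (iii) follows from (ii) and \eqref{trace}.
\end{proof}

\subsection{Applications}
In a slab, the uniform lower bound on $H$ is automatic.

\begin{theorem}\label{slab}
Let $0<a\le b$. The connected properly immersed translators with $H\ge0$ contained in $\{a\le z\le b\}$ are exactly the surfaces $\Sigma_{d\theta/\varphi}$, where $\varphi\colon\s^1\to[a,b]$ is measurable. The surface determines $\varphi$ almost everywhere.
\end{theorem}

\begin{proof}
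Let $\Sigma$ be such a translator. If $H\equiv0$, it is invariant under dilations, which is impossible in a slab. So $H>0$ by \eqref{LH} and the strong maximum principle. After a rotation and a dilation, Lemma \ref{lower} applies at every point with $r$ large, with $M=1+\log(b/a)$. The rest of $\Sigma$ is compact. Hence $\inf H>0$, and Theorem \ref{main} applies.
\end{proof}

\begin{theorem}\label{dirichlet}
Let $\Sigma$ be a connected properly immersed translator.
\begin{itemize}
\item[\rm i)] If the distance to $\Sigma_\mu$ tends to zero at infinity on $\Sigma$, then $\Sigma=\Sigma_\mu$. This applies in particular when $\Sigma_\mu$ is a grim reaper.
\item[\rm ii)] Let $\varphi>0$ be continuous on $\s^1$. Then $z-\varphi(\theta)\to0$ at infinity on $\Sigma$ if and only if $\Sigma=\Sigma_{d\theta/\varphi}$.
\end{itemize}
\end{theorem}

\begin{proof}
If $T_\mu|_\Sigma$ tends to zero at infinity, it vanishes identically by the tangency principle. Since $T_\mu$ is Lipschitz, this proves (i). Grim reapers belong to the family by Example \ref{ex} and Theorem \ref{slab}.

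For (ii), let $\mu=d\theta/\varphi$. Then $e^{-t}\zeta_\mu\to\varphi$ uniformly as $t\to-\infty$. This follows from \eqref{uflow} for smooth $\varphi$, and from monotonicity in general. By \eqref{asym}, $T_\mu=\log(z/\varphi(\theta))+o(1)$ as $y\to0$, which gives both implications.
\end{proof}

Horoconvex surfaces have $H\ge1$, so the next result contains the rigidity theorem for complete horoconvex translators in \cite{lrs}.

\begin{theorem}\label{Hone}
A complete connected immersed translator with $|H|\ge1$ is a horizontal horosphere.
\end{theorem}

\begin{proof}
By Lemma \ref{entire}, it has a $1$-Lipschitz entire time function $T$. On the axis, $T=\log z+a$ for a constant $a$. For any $p=(x,z)$,
\[
T(p)\ge\lim_{Z\to\infty}\big(\log Z+a-\operatorname{dist}(p,(0,Z))\big)=\log z+a .
\]
Equality holds on the axis, hence everywhere by the strong maximum principle.
\end{proof}

\section{Translators with two horospherical ends}\label{twoends}

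A \emph{horospherical end} is a vertical graph over the exterior of a disc, with bounded gradient, whose height tends to a positive constant at infinity. By \cite[Section 3.1]{lrs}, a complete connected translator invariant under the rotations about the $z$-axis is, up to a dilation, a horosphere or a translating catenoid.

\begin{theorem}\label{catenoid}
Let $\Sigma$ be a connected properly embedded translator which, outside a compact set, consists of two horospherical ends. Then, up to a dilation, $\Sigma$ is a translating catenoid.
\end{theorem}

\begin{proof}
Let the ends be the graphs of $u_1<u_2$, with limits $a_1\le a_2$. The tangency principle with horospheres gives $a_1<z<a_2$ on $\Sigma$. For either end write $a=a_i$, $w=|u_i-a|>0$ and $v=we^{r^2/a^2}$.

\begin{claim}\label{gauss}
$|D\log v|=O(1/r)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{gauss}]
Regard \eqref{graph} as a linear equation for $w$. For small $\gamma>0$ and large $r$, the function $e^{-\gamma r^2}$ is a supersolution, so $w=O(e^{-\gamma r^2})$. By interior estimates on discs of radius $1/r$, any such Gaussian bound for $w$ also holds for $Dw$ and $D^2w$, up to powers of $r$. Thus the coefficients converge at a Gaussian rate to those of $\cL_0=\Delta+2a^{-2}x\cdot D$, where $\Delta$ is now the Laplacian of $\R^2$. We have
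\[
\cL_0\big(r^ke^{-r^2/a^2}\big)=\big(k^2r^{k-2}-2a^{-2}(k+2)r^k\big)e^{-r^2/a^2}.
\]
So, for large $r$, $(r^{-2}+r^{-3})e^{-r^2/a^2}$ is a subsolution and $(r^{-2}-r^{-3})e^{-r^2/a^2}$ is a supersolution. Hence $C^{-1}\le r^2v\le C$, and then
\[
\Delta v-2a^{-2}(x\cdot Dv+2v)=O(r^{-4}).
\]
For $\frac12\le|x|\le2$ and small $\tau>0$, the function $U(x,\tau)=\tau^{-1}v(x/\sqrt\tau)$ is bounded and satisfies $\Delta U+4a^{-2}U_\tau=O(1)$. This is a heat equation in the time $-\tau$. Its interior gradient estimate bounds $DU$ on $\{|x|=1\}$ as $\tau\to0$. Thus $|Dv|=O(r^{-3})$.
\end{proof}

Let $\Omega$ be the component of $\h^3\setminus\Sigma$ containing the region between the ends, and let $\nu$ point out of $\Omega$. Let $\sigma_s$ be the reflection in $\{x_1=s\}$, and consider the property
\[
(P_s)\qquad \nu_1<0\ \text{ on }\Sigma\cap\{x_1=s\},\qquad \sigma_s(\Sigma\cap\{x_1>s\})\cap\overline\Omega=\emptyset .
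\]

Given $\delta>0$, both conditions hold for all $s\ge\delta$ at the points of $\Sigma$ outside a compact set. Indeed, by Claim \ref{gauss}, $\partial_1\log w=-2x_1/a^2+O(1/r)$, which gives the first one. For the second, take $R$ large. If $x_1>s$ and $|\sigma_sx|\ge R$, join $x$ to $\sigma_sx$ in $\{r\ge R\}$ by a path of length at most $\pi(x_1-s)$. Then
\[
\log w(\sigma_sx)-\log w(x)\ge(x_1-s)\big(4\delta/a^2-C/R\big)>0,
\]
so the reflected point is not in $\overline\Omega$. If $|\sigma_sx|\le R$ and $|x|$ is large enough, the same is true because $\overline\Omega\cap\{r\le R\}$ is a compact subset of $\{a_1<z<a_2\}$.

It follows that $(P_s)$ holds for large $s$ and is an open condition on $s>0$. Suppose it fails for some $s>0$, and take the largest such $s$. Let $\Sigma^*=\sigma_s(\Sigma\cap\{x_1\ge s\})$, with the reflected normal $\nu^*$. By $(P_{s'})$ for $s'>s$, we have $\nu^*_1>0$ in the interior of $\Sigma^*$, and $\sigma_s$ maps $\{x_1>s\}\setminus\Omega$ into the complement of $\Omega$. So $\Sigma^*$ lies on the side of $\Sigma$ to which $\nu$ points. As $(P_s)$ fails, it touches $\Sigma$ at an interior or boundary point where $\nu^*=\nu$. By \eqref{trans},
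\begin{equation}\label{reflected}
\tr\bar A^*=\frac{2\,(x,0)\cdot\nu^*-4s\nu_1^*}{z^2}<\frac{2\,(x,0)\cdot\nu^*}{z^2}
\end{equation}
in the interior of $\Sigma^*$. Write both surfaces as graphs over their common tangent plane. Then $\Sigma^*$ is a supersolution lying above a solution. By the strong maximum principle or the Hopf boundary lemma, they coincide near the contact point. This contradicts the strict inequality in \eqref{reflected}.

So $(P_s)$ holds for all $s>0$. Letting $s\to0$, and repeating the argument from the opposite side, we see that $\Sigma$ is symmetric in $\{x_1=0\}$. The same holds for every plane containing the axis. Hence $\Sigma$ is rotational, and it is not a horosphere.
\end{proof}

\section{The classification of uniformly mean convex translators}\label{class}

\begin{proof}[Proof of the converse in Theorem \ref{main}]
Orient $\Sigma$ so that $H\ge1/L$, with $L\ge1$. By Lemma \ref{entire}, $\Sigma=\{T=0\}$, where $T=\log r+f$ and $f$ are $L$-Lipschitz. The point of $\Sigma$ with coordinates $(\theta,y)$ has $r=e^{-f}$. Since $\mathbf 0\notin\partial_\infty\Sigma$, the function $f$ is bounded above on $\{y\le1\}$.

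We first show that $f$ is almost increasing in $y$. This will allow us to follow its level curves by graphical solutions of \eqref{flow}.

\begin{claim}\label{plane}
There is an absolute constant $C_0\ge1$ with the following property. Let $\eps\le1/(20L)$ and $y_1<y_2\le\eps/C_0$, and let $g$ satisfy $|g'|,|g''|\le\eps/C_0$ on $[\log y_1,\log y_2]$. Then, for all $\theta$ and $y\in[y_1,y_2]$,
\[
f(\theta,y)-g(\log y)\ge\min_{i=1,2}\big(f(\theta,y_i)-g(\log y_i)\big)-5L\eps .
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{plane}]
Assume $\theta=0$. For $y\le1$, the first two covariant derivatives of $\log r$ are $O(y)$, and those of $\log y$ are $O(1)$. So for suitable $C_0$, the function $\Theta=\log r+g(\log y)$ has $|\nb\Theta|,|\nb^2\Theta|\le\eps$. Let $d=x_2/z$, which satisfies $|\nb d|^2=1+d^2$ and $\nb^2d=d\,\langle\,,\rangle$. Consider the Euclidean grim reaper profile
\[
G(d)=-2\eps^2\log\cos\frac{d}{2\eps},\qquad G''=\frac12\Big(1+\frac{G'^2}{\eps^2}\Big).
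\]
The function $T-\Theta+G(d)$ is dilation invariant. It attains a minimum on $\{x_1>0,\ |d|<\pi\eps,\ y_1\le y\le y_2\}$.

At an interior minimum, $\nb T=\nb\Theta-G'\nb d$. Hence $|G'|\le2L$ and $|G'||\nabla d|\le\eps$, where $\nabla$ is the gradient along the level set of $T$. Tracing the Hessian over that level set and using \eqref{time}, we get
\[
0\le-2+2\eps+2G'd+G''|\nabla d|^2\le-2+2\eps+4\pi L\eps+1+\tfrac12\pi^2\eps^2<0 .
\]
So the minimum is attained at a point with $y=y_i$. There $|\theta|\le\frac\pi2|d|\,y_i\le5\eps y_i$, and the claim follows because $G\ge0$ and $f$ is $L$-Lipschitz.
\end{proof}

\begin{claim}\label{mono}
There are $\Lambda,C\ge1$ such that
\begin{equation}\label{growth}
f(\theta,y')-f(\theta,y)\ge\Lambda^{-1}\log(y'/y)-C\qquad\text{whenever }y\le y'.
\end{equation}
Moreover, for each $h>0$ there is $y_h>0$ such that
\begin{equation}\label{almost}
f(\theta,y')\ge f(\theta,y)-h\qquad\text{whenever }y\le y'\text{ and }y\le y_h .
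\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{mono}]
Put $a(s)=f(\theta,e^s)$, $\eps=1/(20L)$ and $s_*=\log(\eps/C_0)$. Apply Claim \ref{plane} on $[s-\Lambda,s+\Lambda]$ with $g(s')=-\eps(s'-s)^2/(2C_0\Lambda)$ and $\Lambda=3C_0/\eps$. This gives
\[
a(s)\ge\min\{a(s-\Lambda),a(s+\Lambda)\}+1\qquad\text{for }s\le s_*-\Lambda .
\]
Suppose that $a(s)<a(s-\Lambda)+1$. Then $a(s)\ge a(s+\Lambda)+1$, so the supposition also holds at $s+\Lambda$. Iterating, we get $a(s)\ge(s_*-s)/\Lambda-C$. Since $f$ is bounded above on $\{y\le1\}$, this is impossible for $s\le s_1$, with $s_1$ independent of $\theta$. Thus $a(s)\ge a(s-\Lambda)+1$ for $s\le s_1$. As $a$ is Lipschitz and $f-\log y=T-\log z$ is bounded on $\{y\ge e^{s_1}\}$, we obtain \eqref{growth}. In particular, $f\to-\infty$ uniformly as $y\to0$.

For \eqref{almost}, decrease $\eps$ so that $5L\eps\le h$. Choose $y_h<y_2=\eps/C_0$ with $\sup_{y\le y_h}f\le\inf_{y\ge y_2}f$, and apply Claim \ref{plane} on $[y,y_2]$ with $g=0$.
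\end{proof}

\begin{claim}\label{shadow}
For every small $\delta>0$ there is a regular solution $\zeta$ of \eqref{flow}, defined for $t\le t_\delta$, such that $|f(\theta,\zeta(\theta,t))-t|\le\delta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{shadow}]
For a solution $\zeta$ of \eqref{flow}, define the continuous function
\[
E(t)=\max\Big\{\max_{y\le\zeta(\theta,t)}(f-t),\ \max_{y\ge\zeta(\theta,t)}(t-f)\Big\}.
\]
In the hyperbolic metric of the cylinder, the graph of $\zeta$ moves with normal speed $\frac12(k_g+\cos\alpha)$, where $k_g$ is its geodesic curvature. So its distance $\varrho$ to a fixed point satisfies $\varrho'\ge-\frac12(\coth\varrho+1)\ge-2/\varrho$ almost everywhere on $\{0<\varrho\le1\}$. Hence a point crossed by the graph during $[t,t+h]$, with $h\le\frac14$, is within $2\sqrt h$ of the graph at time $t$. It follows that
\begin{equation}\label{holder}
E(t+h)\le E(t)+3L\sqrt h\qquad\text{for }0\le h\le\tfrac14 .
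\end{equation}

Given $\delta<1$, fix $h>0$ with $2h+3L\sqrt h\le\delta/2$, and let $t_0$ be very negative. Call a point of the cylinder good if, on its vertical line, $f\ge t_0-2h$ above it and $f\le t_0+2h$ below it. The good points of each vertical line form an interval. By \eqref{almost}, all points of the open set $\{|f-t_0|<h\}$ are good, and this set meets every vertical line. A partition of unity therefore gives a smooth graph of good points. Let $\zeta$ be the solution starting from this graph at time $t_0$. By \eqref{holder}, $E\le\delta/2$ on $[t_0,t_0+h]$.

We will find $t_\delta$, independent of $t_0$, such that for $t_0+h\le t_1\le t_\delta$,
\begin{equation}\label{boot}
E\le1\ \text{ on }[t_0,t_1]\quad\Longrightarrow\quad E\le\delta\ \text{ on }[t_0,t_1].
\end{equation}
Assume the left side. By \eqref{holder}, $E\le7L$ on $[t_0,t_1+1]$. Since $f$ is $L$-Lipschitz and $t_\delta$ is very negative, this gives $\zeta\le Ce^{t/L}$ there. Let $y_0=\zeta(\theta',t')$ with $t'\in J:=[t_0+h,t_1+1]$. For $|\theta-\theta'|\le y_0$ and $t'-h\le t\le t'$ we have $|f(\theta,\zeta(\theta,t))-f(\theta,y_0)|\le16L$. By \eqref{growth}, $\zeta(\theta,t)/y_0$ is then bounded above and below. Lemma \ref{interior} shows that $\zeta$ is $B$-bounded on $J$, with $B$ depending only on $\Sigma$ and $h$.

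By \eqref{growth}, we can fix $\Gamma$, depending only on $\Sigma$, such that for $t\in J$
\begin{equation}\label{far}
f\le t\ \text{ where }y\le e^{-\Gamma}\zeta,\qquad f\ge t\ \text{ where }y\ge e^{\Gamma}\zeta .
\end{equation}
Put $\omega(t)=\Gamma\max\{t-t_1,0\}^N$ and
\[
Z_\pm=e^{\mp\omega}\zeta,\qquad\chi_\pm(t)=t\pm Ke^{2t/L}.
\]
From \eqref{flow} we get $|\cP Z_\pm/Z_\pm\pm\omega'|\le Be^{2\Gamma}\omega$. Since $\omega'\ge N\omega$ on $J$, the choice $N=Be^{2\Gamma}+3$ gives $\pm\cP Z_\pm\le0$. The functions $Z_\pm$ are $B'$-bounded for some $B'=B'(B,\Gamma)\ge2$. We choose $K$ below, and then $t_\delta$ so that $Z_\pm\le1$ and $Ke^{2(t_\delta+1)/L}\le\delta/4$. In particular $\frac12\le\chi_\pm'\le\frac32$ and $|\chi_\pm''|\le1$.

Maximize $\pm(f(\theta,y)-\chi_\pm(t))$ over the set $\{t\in J,\ \pm(y-Z_\pm)\le0\}$. At $t=t_0+h$ its values are at most $\delta/2$. At $t=t_1+1$ they are negative, by \eqref{far}. Suppose the maximum occurs at an interior time. As $\chi_\pm'\ne0$, it occurs where $y=Z_\pm$, and $f_y\ge0$ there. Lemma \ref{touch} gives $\partial_tZ_\pm\ge Z_\pm/(2L)$, and then
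\[
\frac KLe^{2t/L}\le\Big|1-\frac1{\chi_\pm'}\Big|\le2L\,C(B')Z_\pm^2\le C'e^{2t/L},
\]
with $C'$ depending only on $\Sigma$ and $h$. This is impossible if $K>LC'$. So the maximum is at most $\delta/2$. Since $Z_\pm=\zeta$ for $t\le t_1$, this proves \eqref{boot}.

By continuity, $E\le\delta$ on $[t_0,t_\delta]$. Letting $t_0\to-\infty$ along a subsequence, we obtain an ancient solution $\zeta$ with $E\le\delta$. Now Lemma \ref{interior} applies on time intervals of length $1$. Thus $\zeta$ is $B_1$-bounded and $|\partial_t^2\log\zeta|\le B_1$, with $B_1$ independent of $\delta$. Let $\kappa=1/(4LB_1)$. As $f$ is $L$-Lipschitz,
\[
|\log\zeta(\theta,t)-\log\zeta(\theta,t-\kappa)|\ge(\kappa-2\delta)/L .
\]
For $\delta\le\kappa/8$ this gives $|\partial_t\log\zeta|\ge\frac{3}{4L}-B_1\kappa=\frac1{2L}$. The sign is positive, since $\zeta\to0$ as $t\to-\infty$. Hence $\zeta$ is regular.
\end{proof}

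By Proposition \ref{curves}, the solution in Claim \ref{shadow} is $\zeta_{\mu_\delta}$ for a doubling measure $\mu_\delta$. So $|f-F_{\mu_\delta}|\le\delta$ for small $y$. By \eqref{asym} and the maximum principle,
\[
|T-T_{\mu_\delta}|\le\delta\quad\text{on }\h^3 .
\]
Then \eqref{trace} gives $\mu_{\delta'}\le e^{\delta+\delta'}\mu_\delta$ for all small $\delta$ and $\delta'$. Hence $\mu_\delta$ converges as $\delta\to0$ to a measure $\mu$ with $e^{-\delta}\mu_\delta\le\mu\le e^\delta\mu_\delta$. In particular, $\mu$ is doubling. By item (ii), $|T_\mu-T_{\mu_\delta}|\le\delta$. Letting $\delta\to0$, we conclude that $T=T_\mu$. The measure $\mu$ is unique because it is the trace of $\Sigma$.
\end{proof}

\end{document}
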